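\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Pic}{Pic}

\title[Free quotients of tetraquadrics]{Free quotients of tetraquadrics\\ and genus zero surfaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, computer-free classification of the finite groups of automorphisms of $(\PP^1)^4$ that act freely on a smooth anticanonical divisor. Their structure and their uniqueness up to conjugacy follow from one comparison of Jacobian determinants. There are five such groups of order $16$: the list of Bini, Favale, Neves and Pignatelli omits the modular group, which does appear in Braun's computer search. We also show that each of the three nonabelian groups of order $16$ yields a $4$-dimensional component of the moduli space of surfaces of general type with $p_g=0$ and $K^2=3$.
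\end{abstract}
\maketitle

\section{Introduction}

\noindent By adjunction, a smooth ample surface that does not move in a Calabi--Yau threefold is of general type and has $p_g=0$. Beauville \cite{Be} calls such surfaces \emph{rigid ample}. One place to look for them is among the free quotients $Y/G$, where $Y$ is a smooth anticanonical divisor of $X=(\PP^1)^4$ and $G$ is a finite subgroup of $\Aut(X)$.

\smallskip
\noindent On the Calabi--Yau side, the possible groups were found by Braun \cite{Br} in a computer search; his list and the Hodge numbers of the quotients are recorded in \cite{CCM}. Bini and Favale \cite{BF} proved that $|G|$ divides $16$. Bini, Favale, Neves and Pignatelli \cite{BFNP} then studied the actions up to conjugacy, going through the groups of order $2$, $4$, $8$ and $16$. From $G=\Z_4\ltimes\Z_4$ they obtained a $4$-dimensional component of the moduli space of surfaces with $p_g=0$ and $K^2=3$. The corresponding result for $Q_8\oplus\Z_2$ is due to Neves and Pignatelli \cite{NP} and to Bauer and Catanese \cite{BC}.

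\smallskip
\noindent This note gives a simpler proof of the main results of \cite{BFNP}: the classification, with existence and uniqueness (Theorem~\ref{class}), the Hodge numbers (Section~\ref{hodge}), the surfaces (Theorem~\ref{family}) and their moduli (Theorem~\ref{moduli}). \emph{One correction to the statement is necessary.} The group
\[
M_{16}=\langle g,h\mid g^8=h^2=1,\ hgh=g^5\rangle
\]
is excluded in \cite[Proposition 2.14 and Theorem 2.15]{BFNP}, but it does occur. With this group added, the list agrees with Braun's. Our construction of surfaces applies to $M_{16}$ as well, and gives a component that is not in \cite{BFNP}.

\smallskip
\noindent The method is as follows. An element of $G$ must have the same Jacobian determinant at all of its fixed points. This forces the stabilizer of every factor of $X$ to be $\{g\in G: g^2=1\}$. The bound on $|G|$ follows at once, and so does the fact that the abstract group determines the action. We therefore need neither a normal form for each group nor the list of the fourteen groups of order $16$. For existence, one lemma about a net of divisors proves the smoothness of all the threefolds and all the surfaces, with no machine computation. The moduli are read off from one Koszul complex. We work over $\mathbb{C}$ and quote only textbook results: the theorems of Bertini, Lefschetz, K\"unneth, Riemann--Roch and Kuranishi, and Kodaira vanishing.

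\smallskip
\noindent Several ingredients are borrowed. Lemma~\ref{key} extends to all elements an eigenvalue comparison made for elements of order $4$ in \cite[\S5.1]{BF} and \cite[Lemma 2.6]{BFNP}, where fixed curves are also excluded by ampleness. Recovering an action from the stabilizer of a factor is the usual induction, used in this setting in \cite[\S3.2]{Br}. From \cite{BFNP} we take the generators in cases (1)--(4) below, the idea of testing smoothness at base points with a reducible divisor, the anticommutation argument and the equation for case (3) in Proposition~\ref{V}, and the use of the equivariant normal sequence. The binomial equation in case (4) is, up to coordinates, that of \cite{NP}.

\section{Admissible groups of automorphisms of $X$}

\noindent Let $(x_{k0}:x_{k1})$ be coordinates on the $k$-th factor of $X$ and put $t_k=x_{k1}/x_{k0}$. Let $H$ be the class of multidegree $(1,1,1,1)$, so that $-K_X=2H$. The group $\Aut(X)=\PGL(2)^4\rtimes S_4$ permutes the factors through its projection $\pi$ to $S_4$. For a subgroup $G$, let $\Fix(G)$ be the set of points with nontrivial stabilizer.

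We call a finite subgroup $G$ \emph{admissible} if it preserves a divisor $Y\in|{-K_X}|$, possibly singular, that is disjoint from $\Fix(G)$. If $Y$ is also smooth, $(Y,G)$ is an \emph{admissible pair}.

\subsection{The stabilizer of a factor}

\begin{lem}\label{key}
Let $G$ be admissible and let $1\ne g\in G$. If $k$ lies in a cycle of $\pi(g)$ of length $\ell\ge1$, then $g^\ell$ acts on the $k$-th factor with order exactly $2$.
\end{lem}

\begin{proof}
Group the factors of $X$ into blocks, one for each cycle of $\pi(g)$, so that $g$ acts on each block. Since $g^\ell$ has finite order, it acts on the $k$-th factor by $z_1\mapsto\mu z_1$ in some coordinate $z_1$. In the coordinates $z_j=z_1\circ g^{j-1}$, the action of $g$ on the block of $k$ is
\[
(z_1,\dots,z_\ell)\longmapsto(z_2,\dots,z_\ell,\mu z_1).
\]
It fixes $(0,\dots,0)$ and $(\infty,\dots,\infty)$, with Jacobian determinants $(-1)^{\ell-1}\mu$ and $(-1)^{\ell-1}\mu^{-1}$. In the same way every other block has a fixed point. Choose a fixed point $q$ in the product of the other blocks.

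If $\mu=1$, the curve $\{(z,\dots,z,q)\}$ lies in $\Fix(G)$ and meets the ample divisor $Y$. Hence $\mu\neq1$. An equation $s\in H^0(\det\Theta_X)$ of $Y$ satisfies $g_*s=\lambda s$ for a constant $\lambda$. At every fixed point $p$ of $g$ we have $s(p)\ne0$, and so $\det d_pg=\lambda$. Comparing $(0,\dots,0,q)$ with $(\infty,\dots,\infty,q)$ gives $\mu=\mu^{-1}$. Thus $\mu=-1$.
\end{proof}

\begin{prop}\label{structure}
Let $G$ be admissible and put $N=\{g\in G:g^2=1\}$.
\begin{enumerate}
\item[(a)] $N$ is the stabilizer of each factor of $X$, and it acts faithfully on each factor. It is a normal subgroup whose order and index both divide $4$.
\item[(b)] Every admissible group isomorphic to $G$ is conjugate to $G$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) By Lemma~\ref{key} with $\ell=1$, every nontrivial element stabilizing a factor acts on it with order $2$. So the stabilizer acts faithfully and lies in $N$. By the same lemma with $\ell=2$, an element of $N$ cannot exchange two factors. Hence $N$ is the stabilizer of every factor. It is therefore normal, $G/N$ permutes the four factors freely, and $[G:N]$ divides $4$.

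The group $N$ is elementary abelian. An involution of $\PP^1$ is $z\mapsto-z$ in a suitable coordinate. The other involutions commuting with it are the maps $z\mapsto c/z$, and two of these commute only if their constants agree up to sign. So $|N|$ divides $4$. After rescaling $z$, any given basis of $N$ acts by $z\mapsto -z$ and, if it has a second element, $z\mapsto1/z$. In particular all faithful actions of $N$ on $\PP^1$ are isomorphic.

(b) Fix one such action $\rho$, and representatives $\gamma_1,\dots,\gamma_m$ of the cosets of $N$. In each of the $4/m$ orbits of factors choose one factor, identify it with $(\PP^1,\rho)$, and let $z\colon X\to\PP^1$ be the projection. The maps $z_j=z\circ\gamma_j$ are coordinates on the $m$ factors of that orbit. For $g\in G$ we have
\[
z_j\circ g=\rho(n)\circ z_{j'},\qquad\text{where }\gamma_jg=n\gamma_{j'},\ n\in N.
\]
These formulas depend only on the abstract group $G$. So two isomorphic admissible groups differ by a change of coordinates on $X$.
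\end{proof}

\subsection{The list of groups}
Define automorphisms of $X$ by
\begin{align*}
g_4(t)&=(t_2,-t_1,t_4,-t_3),& \alpha(t)&=(-t_1,-t_2,-t_3,-t_4),\\
g_8(t)&=(t_2,t_3,t_4,-t_1),& \beta_\pm(t)&=(1/t_1,\pm1/t_2,1/t_3,\pm1/t_4).
\end{align*}
Then $g_4^2=g_8^4=\alpha$ and $\alpha^2=\beta_\pm^2=1$. Consider the following five groups.
\begin{center}\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{clll}
 & group & generators & relations\\ \hline
(1)&$\Z_8\oplus\Z_2$&$g_8,\ \beta_+$&$\beta_+g_8=g_8\beta_+$\\
(2)&$\Z_4\oplus\Z_4$&$g_4,\ h=(t_3,t_4,1/t_1,1/t_2)$&$h^2=\beta_+,\ hg_4=g_4h$\\
(3)&$\Z_4\ltimes\Z_4$&$g_4,\ h=(t_3,-t_4,1/t_1,-1/t_2)$&$h^2=\beta_+,\ hg_4=g_4^{-1}h$\\
(4)&$Q_8\oplus\Z_2$&$g_4,\ h=(t_3,-t_4,-t_1,t_2),\ \beta_+$&$h^2=\alpha,\ hg_4=g_4^{-1}h$,\\
&&&$\beta_+$ central\\
(5)&$M_{16}$&$g_8,\ \beta_-$&$\beta_-g_8=g_8^5\beta_-$\\ \hline
\end{tabular}
\end{center}
\smallskip
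Put $\beta=\beta_+$ in cases (1)--(4) and $\beta=\beta_-$ in case (5). The relations are checked by substitution. They give a surjection from the named group onto the generated one. Each named group has exactly three involutions, and these map to $\alpha$, $\beta$, $\alpha\beta$. So the surjection is an isomorphism.

\begin{thm}\label{class}
Up to conjugacy there are exactly twelve admissible groups. They are the groups \textup{(1)--(5)} and one copy of each of
\[
1,\quad\Z_2,\quad\Z_2\oplus\Z_2,\quad\Z_4,\quad\Z_4\oplus\Z_2,\quad\Z_8,\quad Q_8.
\]
Each of them belongs to an admissible pair.
\end{thm}

\begin{proof}
Corollary~\ref{smooth} below, which uses only the table, gives admissible pairs for (1)--(5). The seven smaller groups are subgroups of (1) or (4), so they belong to admissible pairs too. By Proposition~\ref{structure}(b), it remains to show that an admissible $G$ is isomorphic to one of the twelve.

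By Proposition~\ref{structure}(a), $|G|$ divides $16$ and $G$ has at most three involutions. For $|G|\le8$ this excludes $\Z_2^{\oplus3}$ and the dihedral group of order $8$, and leaves the seven groups listed. Let $|G|=16$, so that $|N|=|G/N|=4$.

Suppose $G/N$ is cyclic, generated by the class of $g$. Then $g^2\notin N$ and $g^4\in N$, so $\langle g\rangle$ has order $8$ and is normal. For $h\in N\setminus\langle g\rangle$, the commutator $[h,g]$ lies in $N\cap\langle g\rangle=\{1,g^4\}$. Hence $G$ is $\Z_8\oplus\Z_2$ or $M_{16}$.

Suppose $G/N\cong\Z_2\oplus\Z_2$. For $g\notin N$ the group $\langle g,N\rangle$ has order $8$ and exactly three involutions, so it is $\Z_4\oplus\Z_2$. Hence $N$ is central, and squaring is constant on each of the three nontrivial cosets $gN$, $hN$, $ghN$. The three values $g^2,h^2,(gh)^2\in N\setminus\{1\}$ determine the multiplication in $G$, since their product is $[g,h]$. Up to permuting the cosets and applying $\Aut(N)=S_3$, there are three possibilities: the values are distinct, exactly two agree, or all agree. These are realized by $\Z_4\oplus\Z_4$, $\Z_4\ltimes\Z_4$ and $Q_8\oplus\Z_2$ respectively.
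\end{proof}

\begin{remark}
The argument against $M_{16}$ in \cite[Proposition 2.14]{BFNP} first arranges that the generator $h$ has the same component on all four factors. It then uses a formula for $g^5$ which presupposes that three components of $g$ are the identity. These two normalizations cannot be made simultaneously. In case (5) the second holds, while the components of $\beta_-$ alternate.
\end{remark}

\section{Hodge numbers of the quotients}\label{hodge}

\noindent Let $(Y,G)$ be an admissible pair and let $Z=Y/G$. By adjunction and the Lefschetz hyperplane theorem, $K_Y$ is trivial, $Y$ is simply connected and $H^2(Y,\Z)=H^2(X,\Z)$. Thus $\pi_1(Z)\cong G$ and $h^1(\OO_Z)=h^2(\OO_Z)=0$. Since $\chi(\OO_Z)=\chi(\OO_Y)/|G|=0$, there is a nonzero holomorphic $3$-form on $Z$. Its pullback to $Y$ vanishes nowhere, so $Z$ is a Calabi--Yau threefold.

The number $h^{1,1}(Z)$ counts the orbits of $G$ on the factors. The Euler number of $Y$ is $(c_1c_3-c_1^2c_2)(X)=64-192=-128$, and that of $Z$ is $2(h^{1,1}-h^{1,2})$. Therefore
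\[
h^{1,1}(Z)=\frac4{[G:N]},\qquad h^{1,2}(Z)=h^{1,1}(Z)+\frac{64}{|G|}.
\]
For the nontrivial groups this gives the following values of $(h^{1,1},h^{1,2})$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{cccccc}
$\Z_2$&$\Z_2\oplus\Z_2$&$\Z_4$&$\Z_4\oplus\Z_2$&$\Z_8,\ Q_8$&order $16$\\ \hline
$(4,36)$&$(4,20)$&$(2,18)$&$(2,10)$&$(1,9)$&$(1,5)$
\end{tabular}
\end{center}

\section{Admissible pairs for the groups of order $16$}

\noindent Let $G$ be one of the groups (1)--(5). On the $k$-th factor consider the forms
\[
u_k=x_{k0}^2+x_{k1}^2,\qquad v_k=x_{k0}^2-x_{k1}^2,\qquad w_k=x_{k0}x_{k1},
\]
whose six zeros are distinct. Let $\NN\subset|2H|$ be the net spanned by
\[
Q_u=u_1u_2u_3u_4,\qquad Q_v=v_1v_2v_3v_4
\]
and
\[
R=\begin{cases}
w_1w_2w_3w_4&\text{in cases (2), (3), (4)},\\[2pt]
\sum_{|I|=2}\ \prod_{k\in I}u_k\prod_{k\notin I}v_k&\text{in cases (1), (5)},
\end{cases}
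\]
where $I$ runs over the two-element subsets of $\{1,2,3,4\}$.

The sign change $x_{k1}\mapsto-x_{k1}$ negates $w_k$ and fixes $u_k,v_k$. The inversion $x_{k0}\leftrightarrow x_{k1}$ negates $v_k$ and fixes $u_k,w_k$. In cases (2), (3), (4), each generator involves an even number of sign changes and an even number of inversions. In cases (1), (5), each generator inverts all of the coordinates or none. So the generators fix $Q_u$, $Q_v$ and $R$, and every member of $\NN$ is $G$-invariant.

\begin{lem}\label{net}
The base locus $\Gamma$ of $\NN$ is a curve disjoint from the finite set $\Fix(G)$. The differentials $dQ_u$, $dQ_v$, $dR$ have rank at least $2$ at every point of $\Gamma$, and rank $3$ at all but finitely many.
\end{lem}

\begin{proof}
Every nontrivial element of $G$ has an involution among its powers. So $\Fix(G)$ consists of the finitely many fixed points of $\alpha$, $\beta$ and $\alpha\beta$. At those of $\alpha$ and $\beta_+$ we have $Q_u\ne0$, and at those of $\alpha\beta_+$ we have $Q_v\neq0$. At a fixed point of $\beta_-$ or $\alpha\beta_-$, two of the $u_k$ and the two complementary $v_k$ vanish. Exactly one of the six terms of $R$ is then nonzero. Thus $\Gamma\cap\Fix(G)=\emptyset$.

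The three forms are symmetric in the four indices, so we may work at base points with $u_1=v_2=0$. These equations define four copies of $\PP^1\times\PP^1$. On each copy, $R$ restricts to a nonzero multiple of
\[
w_3w_4\qquad\text{or}\qquad u_3v_4+v_3u_4=2(x_{30}^2x_{40}^2-x_{31}^2x_{41}^2),
\]
which defines a reduced curve $C$. At $p\in C$ we have, up to nonzero factors,
\[
dQ_u=u_3u_4\,dt_1,\qquad dQ_v=v_3v_4\,dt_2,
\]
and $dR\notin\langle dt_1,dt_2\rangle$ unless $p\in\Sing C$. So the rank is at least $3$ minus the number of the following conditions that hold at $p$:
\[
u_3u_4=0,\qquad v_3v_4=0,\qquad p\in\Sing C.
\]
Up to exchanging the indices $3$ and $4$, each component of $C$ is parametrized by $t_4$, with $t_3$ equal to $0$, $\infty$ or $\pm1/t_4$. On it the three conditions read $u_4=0$, $v_4=0$ and $w_4=0$. Each holds at only two points, and no two hold together.
\end{proof}

\begin{cor}\label{smooth}
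For general $Y\in\NN$, the pair $(Y,G)$ is admissible. If $V\subset X$ is a given divisor with $\Sing V\subset\Fix(G)$, then $V\cap Y$ is smooth for general $Y\in\NN$.
\end{cor}

\begin{proof}
A general $Y$ avoids $\Fix(G)$. By Bertini's theorem, $Y$ and $V\cap Y$ are smooth away from $\Gamma$. Call $Y$ \emph{bad} at $p\in\Gamma$ if the differential of its equation at $p$ is zero or, when $p\in V$, vanishes on the hyperplane $T_pV$. By Lemma~\ref{net}, the members bad at $p$ form at most a line in $\NN\cong\PP^2$, and at most a point for all but finitely many $p$. The bad pairs $(p,Y)$ therefore form an algebraic set of dimension at most $1$, which cannot dominate $\NN$.
\end{proof}

\section{Surfaces with $p_g=0$ and $K^2=3$}

\begin{prop}\label{V}
In cases \textup{(1)} and \textup{(2)}, no divisor in $|H|$ is $G$-invariant. In cases \textup{(3)}, \textup{(4)} and \textup{(5)}, there is a $G$-invariant $V\in|H|$ with $\Sing V\subset\Fix(G)$.
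\end{prop}

\begin{proof}
Identify $H^0(\OO_X(H))$ with the polynomials of degree at most $1$ in each $t_k$, and put $P=t_1t_2t_3t_4$. A generator $\gamma$ acts on $|H|$ through the operator $\tilde\gamma F=D_\gamma\cdot(F\circ\gamma)$, where $D_\gamma$ is the product of the variables that $\gamma$ inverts.

In cases (1) and (2) the two generators commute, but $P\circ g_8=-P$ and $(t_1t_2)\circ g_4=-t_1t_2$. So the two operators anticommute, and they have no common eigenvector.

In case (4), let $V$ be defined by the invariant polynomial $F=1+P$, that is, by $\prod x_{k0}+\prod x_{k1}$. At a singular point two of the $x_{k0}$ and two of the $x_{k1}$ vanish, so the point is fixed by $\alpha$.

In cases (3) and (5), write $\beta(t)=(\epsilon_k/t_k)_k$ and define $V$ by
\[
F=\sum_{k=1}^4c_k\Bigl(t_k-\epsilon_k\frac P{t_k}\Bigr),\qquad
(c_k)=\begin{cases}(1,i,-i,1)&\text{in case (3)},\\ (1,\zeta,\zeta^2,\zeta^3)&\text{in case (5)},\end{cases}
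\]
where $\zeta^4=-1$. In case (3) this is
\[
F=(1-t_2t_3)(t_1+t_4)+i(t_2-t_3)(1+t_1t_4),
\]
and substitution gives $\tilde g_4F=-iF$ and $\tilde hF=-F$. In case (5) substitution gives $\tilde g_8F=\zeta^{-1}F$ and $\tilde\beta_-F=-F$. So $V$ is invariant.

Let $m_k$ and $m_k'$ be the multihomogeneous forms of the terms $c_kt_k$ and $-c_k\epsilon_kP/t_k$, and put $d_k=m_k-m'_k$. At a singular point of $V$,
\[
0=x_{j1}\frac{\partial F}{\partial x_{j1}}-x_{j0}\frac{\partial F}{\partial x_{j0}}=2d_j-\sum_{k=1}^4d_k\qquad(j=1,\dots,4).
\]
Summing over $j$ gives $\sum d_k=0$, and hence $m_k=m_k'$ for all $k$.

If no homogeneous coordinate vanishes, this says $t_k^2=-\epsilon_kP$. The product of these four equations is $P^2=P^4$. So $P=\pm1$, and the point is fixed by $\alpha\beta$ or by $\beta$. If some coordinate vanishes, then $m_km'_k=0$, and so $m_k=m_k'=0$ for all $k$. Up to constants these are the eight Segre coordinates that $\alpha$ negates, so the point is fixed by $\alpha$.
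\end{proof}

\begin{remark}
It follows that in cases (1) and (2) no quotient $Y/G$ contains a rigid ample surface $S$ with $K_S^2=3$. Indeed, $\Pic Y=\Pic X$ and $G$ is transitive on the factors, so the preimage of $S$ has class $mH$ for some $m$. Then $K_S^2=S^3=3m^3$, so $m=1$. Since $H^0(\OO_X(H))\cong H^0(\OO_Y(H))$, the preimage is cut out by a unique member of $|H|$, which would be invariant.
\end{remark}

From now on $G$ is one of the groups (3), (4), (5), and $V=\{F=0\}$ is the divisor constructed above. Let $E\subset H^0(-K_X)$ be the common eigenspace of $G$ that contains $Q_u$, $Q_v$ and $R$, and let $\LL\supset\NN$ be its linear system. Let $\LL^\circ$ be the open set of those $Y\in\LL$ for which $(Y,G)$ is an admissible pair and $V\cap Y$ is a smooth surface. It is nonempty by Corollary~\ref{smooth}.

\begin{thm}\label{family}
For $Y\in\LL^\circ$, the surface $T=V\cap Y$ is simply connected, with $K_T$ ample, $K_T^2=48$ and $p_g(T)=15$. The quotient $S=T/G$ is a smooth minimal surface of general type with $p_g=q=0$, $K_S^2=3$ and $\pi_1(S)\cong G$.
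\end{thm}

\begin{proof}
The surface $T$ is a smooth ample divisor in $Y$, so it is connected and simply connected. By adjunction $K_T=H|_T$, whence $K_T^2=2H^4=48$ and $p_g(T)=h^0(\OO_Y(H))-1=15$. Thus $\chi(\OO_T)=16$. The group $G$ has order $16$ and acts freely. So $\pi_1(S)\cong G$, $K_S$ is ample, $K_S^2=3$, $q(S)=0$ and $\chi(\OO_S)=1$, which gives $p_g(S)=0$.
\end{proof}

\begin{thm}\label{moduli}
Every surface $S$ of Theorem~\ref{family} has a smooth Kuranishi space of dimension $4$. For each of the three groups, the family over $\LL^\circ$ dominates a $4$-dimensional irreducible component of the moduli space of surfaces of general type.
\end{thm}

\begin{proof}
The ideal sheaf of $T$ has the Koszul resolution
\begin{equation}\label{koszul}
0\to\OO_X(-3H)\to\OO_X(-H)\oplus\OO_X(-2H)\to\mathcal I_T\to0.\tag{$*$}
\end{equation}
The tangent bundle $\Theta_X$ is the sum of $\OO_X(2,0,0,0)$ and its three permutations. By the K\"unneth formula, $\Theta_X(-H)$ and $\Theta_X(-3H)$ have no cohomology, $\Theta_X(-2H)$ has only $H^3$, and $\Theta_X$ has only $H^0$. So $\mathcal I_T\otimes\Theta_X$ has only $H^3$, and
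\[
H^0(\Theta_X|_T)=H^0(\Theta_X),\qquad H^1(\Theta_X|_T)=0.
\]
No nonzero vector field on $\PP^1$ is invariant under both $z\mapsto-z$ and $z\mapsto1/z$. Hence $H^0(\Theta_X)^G\subset H^0(\Theta_X)^N=0$.

Let $G$ act on $\OO_X(V)$ and $\OO_X(Y)$ as on sheaves of rational functions. The normal sequence
\[
0\to\Theta_T\to\Theta_X|_T\to\OO_T(V)\oplus\OO_T(Y)\to0
\]
is then equivariant. Taking invariants in its cohomology sequence gives
\[
H^0(\OO_T(V))^G\oplus H^0(\OO_T(Y))^G\ \cong\ H^1(\Theta_T)^G=H^1(\Theta_S).
\]
The bundle $\OO_T(V)$ descends to the normal bundle of $S$ in the Calabi--Yau threefold $Y/G$, which is $K_S$. So the first summand has dimension $p_g(S)=0$. The bundle $\OO_T(Y)$ descends to a line bundle numerically equivalent to $2K_S$. By Kodaira vanishing and Riemann--Roch, the second summand has dimension $\chi(\OO_S)+K_S^2=4$.

By \eqref{koszul} we also have $H^1(\mathcal I_T(2H))=0$. So $H^0(\OO_X(Y))^G$ surjects onto the second summand. If $Q$ is an equation of $Y$, the elements of $H^0(\OO_X(Y))^G$ are the quotients $Q'/Q$ with $Q'\in E$. The image of $Q'/Q$ in $H^1(\Theta_S)$ is, up to sign, the Kodaira--Spencer class of $\{F=Q+\varepsilon Q'=0\}/G$.

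The family over the smooth base $\LL^\circ$ therefore has a surjective Kodaira--Spencer map at every point. Hence the Kuranishi space of $S$ is a full neighbourhood of $0$ in $H^1(\Theta_S)\cong\mathbb C^4$, and the classifying map to it is a submersion. Near $[S]$ the moduli space is the quotient of the Kuranishi space by the finite group $\Aut(S)$. So the image of $\LL^\circ$ is open, irreducible and of dimension $4$, and its closure is an irreducible component.
\end{proof}

\begin{remark}
In case (3) this is exactly the family of \cite[Theorems 5.3 and 5.6]{BFNP}. The group and the divisor $V$ are the same. Kodaira vanishing on $Y/G$ gives $\dim E=1+\chi(\OO_Y(Y))/16=1+80/16=6$, so the six independent invariant forms listed in \cite[\S4.1]{BFNP} are a basis of $E$.
\end{remark}

\end{document}
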